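# The shortest string accepted by an n-state two-way automaton can have length $4^{n-o(n)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** How long can the shortest string accepted by an $n$-state two-way deterministic finite automaton be? The best known lower bound has order $2^n$, and the best known upper bound has order $4^n/\sqrt n$. We prove that the answer is $4^{n-o(n)}$. We also determine the growth rate for every alphabet size $s\ge2$: the answer is $\min\{s,2^n\}\cdot 2^{n-o(n)}$. In particular, it is $2^{n-o(n)}$ over two letters, where the best lower bound over any fixed alphabet was $\Omega(1.275^n)$. The automata simulate a decrementing counter in which undetected errors can only increase the value.

## 1. Introduction

A *two-way deterministic finite automaton* (2DFA) has a state set $Q$, an alphabet $\Sigma$, and a partial transition function
$$Q\times(\Sigma\cup\{\vdash,\dashv\})\to Q\times\{-1,+1\}.$$
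On input $z$, it starts in its initial state at the left end of the tape ${\vdash}z{\dashv}$. It accepts if it reaches $\dashv$ in an accepting state. It rejects if it gets stuck or runs forever. A 2DFA is *direction-determinate* if each state is entered by moves in only one direction.

Let $f(n,s)$ be the largest length of a shortest accepted string, over all 2DFAs with a nonempty language, at most $n$ states and at most $s$ letters. Put $f(n)=\max_s f(n,s)$. Logarithms are to base 2.

### Previous results

That $f(n)$ grows exponentially goes back to Kozen [4]. The problem of finding the base of the exponential was taken up by Dobronravov, Dobronravov and Okhotin [1]. The successive lower bounds were as follows.

| Authors | Lower bound on $f(n)$ |
|---|---|
| Dobronravov, Dobronravov, Okhotin [1] | $\Omega(10^{n/5})$, about $1.584^n$ |
| Krymski, Okhotin [5] | $\Omega(7^{n/4})$, about $1.626^n$ |
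| Martynova, Okhotin [6] | $\frac34\cdot2^n-1$ |

Martynova and Okhotin also obtained $2^n-1$ for nondeterministic two-way automata (2NFAs), and the exact value $\binom n{\lfloor n/2\rfloor}-1$ for direction-determinate 2DFAs. Over a fixed alphabet, the best lower bound I know of is $\Omega(1.275^n)$ [5].

The upper bounds come from conversions to one-way nondeterministic automata. Kapoutsis's conversion [3] gives $O(4^n/\sqrt n)$, also for 2NFAs. That of Geffert and Okhotin [2] gives $f(n,s)=O(s2^n/\sqrt n)$. Thus the base was known to lie in $[2,4]$ in general, and in $[1.275,2]$ for large enough fixed alphabets.

### New results

We close both gaps.

**Theorem 1.** $\ f(n)=4^{\,n-O(n^{1/3}\log^{2/3}n)}$. In particular, $f(n)^{1/n}\to4$. The same holds for 2NFAs.

**Theorem 2.** Uniformly over all $s\ge2$,
$$\log f(n,s)=n+\min\{n,\log s\}-O\big(\sqrt{n\log n}\big).$$
In particular, $f(n,s)^{1/n}\to2$ for every fixed $s\ge 2$.

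### Method

We use the approach that Ryzhikov [7] developed for careful synchronisation and for the diameter of transformation semigroups. He simulates a decrementing counter. In his binary construction, deviations from the intended behaviour are allowed, but they can only increase the counter. He also steps through a lexicographic order by guessing a small certificate for each step and verifying it with few extra states. A related one-sided lexicographic comparison, between adjacent letters, appears in [6].

To reach $4^n$, the counter must hold two bits per state. Our counter values are Dyck words of length $2N$, with $N$ close to $n$. Each value is spread over many tape cells. The automaton compares two values by following a Dyck path backwards with its head. An up-step and a down-step share one state, because the parity of the head position tells them apart. The comparison misses many errors, but every error it misses increases the counter.

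## 2. The upper bounds

For completeness, we prove the simple forms of the bounds of [2, 3] that we need.

**Proposition 3.** $f(n,s)\le\min\{4^n,s2^n\}$. The bound $4^n$ also holds for 2NFAs.

*Proof.* Take a shortest accepted string and an accepting computation that repeats no configuration. Its moves form a unit flow from the initial configuration to an accepting one. Conversely, a string whose configuration graph carries such a flow is accepted.

Label each boundary between cells by two sets: the states entered when crossing it rightwards, and those entered when crossing it leftwards. If two boundaries had equal labels, deleting the cells between them would preserve a unit flow. So the length is less than $4^n$.

For a 2DFA, label each input cell by its letter and by the set of states in which the head *passes through* it, entering from one side and leaving on the other. Suppose cells $t<t'$ have equal labels. Identify them, delete the cells between them, and keep the moves across boundaries to the left of $t$ and to the right of $t'$.

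Consider a state $q$ that moves left on the common letter. At the merged cell, the left part contributes net outflow $1$ at $q$ if $q$ is in the common set, and $0$ otherwise. The right part contributes $-1$ or $0$, respectively. States that move right are symmetric. So we again have a unit flow on a shorter string, a contradiction. Hence the length is at most $s2^n$. ∎

## 3. A one-sided comparison

Order words over $\{D,U\}$ lexicographically, with $D<U$. A *named family* is a set of such words, all of the same length, whose positions carry names from a set $E=E_U\sqcup E_D$, subject to three conditions.

1. Each word uses each name exactly once. Names in $E_U$ go to letters $U$, and names in $E_D$ go to letters $D$.
2. The name of a position depends only on the prefix ending at that position.
3. All words have the same first name, and all words have the same last name.

Let $\operatorname{prev}_x(e)$ be the name that precedes $e$ in the word $x$. For words $x,y$ of the family and any name $e$ other than the first, put
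$$
g(e)=\begin{cases}\operatorname{prev}_x(e),&e\in E_D,\\ \operatorname{prev}_y(e),&e\in E_U.\end{cases}
$$
The procedure $\operatorname{Test}(x,y)$ starts at the last name and applies $g$ repeatedly. It *succeeds* if it reaches the first name. Otherwise it runs forever.

**Lemma 4.** $\operatorname{Test}(x,x)$ succeeds. If $\operatorname{Test}(x,y)$ succeeds, then $x\le y$.

*Proof.* $\operatorname{Test}(x,x)$ reads $x$ backwards, so it succeeds.

Suppose $x>y$, and write $x=pU\cdots$ and $y=pD\cdots$. The positions of $p$ carry the same set $P$ of names in both words. This set contains the first name and not the last.

A successful test must therefore meet a name $e\notin P$ with $g(e)\in P$. If $e\in E_D$, then $e$ immediately follows $p$ in $x$, but that position holds $U$. If $e\in E_U$, then $e$ immediately follows $p$ in $y$, but that position holds $D$. Both cases are impossible. ∎

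## 4. Dyck words as counter values

A *walk* is a word over $\{D,U\}$ that starts at height $0$, goes up by one on $U$ and down by one on $D$, and never goes below $0$. A *Dyck word* is a walk that ends at height $0$. The *exit word* $\rho_i(p)$ of a walk $p$ lists, in order, the steps that $p$ takes from height $i$.

Part (c) of the next lemma is the classical last-exit argument for Euler trails [8], applied to a path.

**Lemma 5.**

(a) A walk $p$ is a prefix of a walk $w$ if and only if $\rho_i(p)$ is a prefix of $\rho_i(w)$ for every $i$.

(b) If $|\rho_i(w)|=|\rho_i(w')|$ and $\rho_i(w)\le\rho_i(w')$ for every $i$, then $w\le w'$.

(c) Let $p$ be a walk ending at height $c$. For each $i$, let $\pi_i$ be a rearrangement of $\rho_i(p)$ with the same last letter, if there is one. Then the $\pi_i$ are the exit words of a unique walk, and this walk ends at $c$.

*Proof.* A walk is recovered from its exit words by starting at $0$ and always taking the first unused letter at the current height. This gives (a) and the uniqueness in (c). If two walks first differ at a step from height $i$, that step is also the first difference of their $i$-th exit words. This gives (b).

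For (c), regard the letters of $\pi_i$ as arcs from $i$ to $i\pm1$. They form the same directed multigraph as the steps of $p$. So out-degree minus in-degree at $i$ equals $[i=0]-[i=c]$.

Follow the words $\pi_i$ from height $0$ until no unused letter is available. By the degree condition, this happens at $c$. The unused arcs then have equal in-degree and out-degree at every height, and none of them leaves $c$.

Suppose a height $i\ne c$ has an unused outgoing arc. Then the last letter of $\pi_i$ is unused. That letter points towards $c$, because the last step of $p$ from $i$ does. So the neighbour of $i$ nearer to $c$ has an unused incoming arc, and hence an unused outgoing arc. Repeating this argument leads to an unused arc leaving $c$, a contradiction. ∎

### The set of values

Let $N$ be large, and put
$$H=\big\lceil (N/\log N)^{1/3}\big\rceil,\qquad \Delta=N^{1/3}\log^{2/3}N.$$
Both $N/H^2$ and $H\log N$ are $O(\Delta)$.

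The *profile* of a Dyck word of length $2N$ and height at most $H$ is $(m_1,\dots,m_H)$, where $m_i$ counts its steps from $i-1$ to $i$. Thus $\sum_i m_i=N$. Fix a profile shared by the largest number of such words, and let $W$ be the set of words with that profile.

**Lemma 6.** $|W|\ge 2^{2N-O(\Delta)}$.

*Proof.* The number of Dyck words of length $2N$ and height at most $H$ is $(A^{2N})_{00}$, where $A$ is the adjacency matrix of the path on $\{0,\dots,H\}$. Every term in the spectral expansion of this entry is nonnegative. With $\theta=\pi/(H+2)$, the largest eigenvalue contributes
$$\frac{2\sin^2\theta}{H+2}\,(2\cos\theta)^{2N}=2^{2N-O(N/H^2+\log H)}.$$
There are at most $(N+1)^H=2^{O(\Delta)}$ profiles. ∎

Put $R_i=\{\rho_i(w):w\in W\}$. The words of $R_i$ are rearrangements of one another. If nonempty, they all end in $D$ when $i\ge1$, and in $U$ when $i=0$. By Lemma 5(c),
$$w\mapsto(\rho_0(w),\dots,\rho_H(w))\quad\text{is a bijection } W\to R_0\times\dots\times R_H. \tag{1}$$
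Together with Lemma 5(a, b), this gives the following fact.

> **(★)** Let $p$ be a prefix of a word of $W$. The $i$-th exit word of the least word of $W$ beginning with $p$ is the least word of $R_i$ beginning with $\rho_i(p)$. The same holds with "greatest" in place of "least".

### Names

Name the $k$-th step from $i-1$ to $i$ by $U_{i,k}$, and the $k$-th step from $i$ to $i-1$ by $D_{i,k}$. This makes $W$ a named family, with first name $U_{1,1}$ and last name $D_{1,m_1}$.

**Lemma 7.** If a step $e\neq U_{1,1}$ starts at height $h$, then $\operatorname{prev}_w(e)$ is determined by $e$ and $\rho_h(w)$.

*Proof.* The name $e$ identifies a position of $\rho_h(w)$. If the preceding letter of $\rho_h(w)$ is its $j$-th $U$, then the walk returned to $h$ by $D_{h+1,j}$. If it is its $j$-th $D$, then the walk returned by $U_{h,j+1}$. If there is no preceding letter, then the walk arrived by $U_{h,1}$. ∎

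### Decrementing

Given a short certificate, a decrement can be checked separately at each height.

**Lemma 8.** There are a set $S$ of size $2^{O(\Delta)}$ and partial maps $\varphi_{\sigma,i}:R_i\to R_i$, for $\sigma\in S$ and $0\le i\le H$, with the following property. For $u,v\in W$, the word $v$ is the immediate predecessor of $u$ in $W$ if and only if some $\sigma\in S$ satisfies
$$\rho_i(v)=\varphi_{\sigma,i}(\rho_i(u))\quad\text{for all } i. \tag{2}$$

*Proof.* The *signature* of a walk $p$ records, for each $i\le H$, the number of $U$'s, the number of $D$'s and the last letter (if any) of $\rho_i(p)$. Let $S$ be the set of signatures of longest common prefixes of consecutive words of $W$. Then $|S|\le(3(N+1)^2)^{H+1}=2^{O(\Delta)}$.

A signature $\sigma\in S$ determines the height $c$ at which the prefix ends. Set $\varphi_{\sigma,i}(a)=b$ if there is a word $\pi$, with the letter counts and last letter that $\sigma$ prescribes at height $i$, such that:

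- if $i\ne c$, then $a$ is the least and $b$ the greatest word of $R_i$ beginning with $\pi$;
- if $i=c$, then $a$ is the least word of $R_i$ beginning with $\pi U$, and $b$ is the greatest beginning with $\pi D$.

This defines a partial map, since $\pi$ must be the prefix of $a$ of a prescribed length.

Suppose $v$ immediately precedes $u$, and let $p$ be their longest common prefix. Then $u$ is the least word of $W$ beginning with $pU$, and $v$ is the greatest beginning with $pD$. By (★), the signature of $p$ satisfies (2).

Conversely, suppose (2) holds, with witnesses $\pi_0,\dots,\pi_H$. Apply Lemma 5(c) to a prefix that gave rise to $\sigma$. It shows that the $\pi_i$ are the exit words of a walk $p$ ending at $c$. By Lemma 5(a) and (★), $u$ is the least word of $W$ beginning with $pU$, and $v$ is the greatest beginning with $pD$. So $v$ immediately precedes $u$. ∎

## 5. Two bits per state

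**Proposition 9.** For every large $N$, there is a 2DFA with $N+O(\Delta)$ states and at most $2^{N+O(\Delta)}$ letters whose language is nonempty and contains no string shorter than $|W|$.

*Proof.* Let $w_{\max}$ and $w_{\min}$ be the greatest and least words of $W$.

**The alphabet.** A *mode* is one of $\mathsf{blank}$, $\mathsf{first}$, $\mathsf{last}$, $\mathsf{copy}$, or an element of $S$. A *record at height $i$* is either blank or a triple $(\mu,a,b)$, with $a,b\in R_i$, of one of the following kinds.

| Mode $\mu$ | Condition |
|---|---|
| $\mathsf{first}$ | $a=b=\rho_i(w_{\max})$ |
| $\mathsf{last}$ | $a=b=\rho_i(w_{\min})$ |
| $\mathsf{copy}$ | $a=b$ |
| $\sigma\in S$ | $b=\varphi_{\sigma,i}(a)$ |

A letter has a parity $\varepsilon\in\{0,1\}$ and one record for each height $i\in\{0,\dots,H\}$ with $i\equiv\varepsilon\pmod2$. At most one of these records may have its mode in $S$.

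The *header* of a letter consists of its parity and its list of modes. There are at most $2\cdot5^{H+1}|S|=2^{O(\Delta)}$ headers. Each letter also stores a second header, intended to be that of the preceding letter. We require the stored header to have the opposite parity, and its mode at each of its heights $i<H$ to equal the letter's own mode at height $i+1$.

Given the two headers, a letter is determined by the words $a$ in its records. A Dyck word of length $2N$ takes $N$ steps from even heights and $N$ from odd heights. So these words have prescribed lengths with sum at most $N$, and there are at most $2^{N+O(\Delta)}$ letters.

**The format.** Number the input positions from $0$. Call a string *well formed* if it satisfies three conditions.

- **(F1)** The letter at position $t$ has parity $t\bmod2$.
- **(F2)** For $i<H$ and $t\equiv i \pmod 2$, the mode at height $i$ in position $t$ equals the mode at height $i+1$ in position $t+1$. Positions outside the string count as blank.
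- **(F3)** The modes at height $0$ in positions $0,2,4,\dots$ form a word in
$$\mathsf{first}\,(\{\mathsf{copy}\}\cup S)^*\,\mathsf{last}\ \mathsf{blank}^*.$$

The automaton begins by checking these conditions. Encode headers by $O(\Delta)$ bits. For each bit, one sweep with $O(1)$ states checks that every stored header, from position $1$ on, agrees in that bit with the actual header of the preceding letter. This verifies (F2) inside the string. One more sweep with $O(1)$ states verifies (F1), (F3), and (F2) at the two ends. In total, this uses $O(\Delta)$ states.

In a well-formed string, *diagonal $r$* consists of the records at height $i$ in position $2r+i$, for $0\le i\le H$. The nonblank diagonals are numbered $0,\dots,T$ for some $T\geq 1$. Each lies entirely within the string and has a single mode.

By (1), the $a$-components of diagonal $r$ are the exit words of a word $u_r\in W$. Likewise, its $b$-components are the exit words of a word $v_r\in W$. The table and Lemma 8 give
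$$u_0=w_{\max},\qquad u_T=w_{\min},\qquad v_r\text{ equals }u_r\text{ or immediately precedes it}. \tag{3}$$

**The comparisons.** Next, the automaton runs $\operatorname{Test}(v_r,u_{r+1})$ for $r=0,\dots,T-1$. It uses the $N$ states $(i,k)$ with $1\le i\le H$ and $1\le k\le m_i$.

During test $r$, height $h$ corresponds to position $2r+1+h$, and the head stands at the height where the currently named step ends. Thus:

- the name $D_{i,k}$ is represented by state $(i,k)$ at position $2r+i$;
- the name $U_{i,k}$ is represented by state $(i,k)$ at position $2r+i+1$.

The parity of the scanned letter tells which name is meant. There are three kinds of transition, none of which depends on $r$.

1. *The name is $D_{i,k}$.* This step starts at height $i$. The scanned record at height $i$ lies on diagonal $r$, so its $b$-component is $\rho_i(v_r)$. By Lemma 7, this determines $\operatorname{prev}_{v_r}(D_{i,k})$, a step that ends at height $i$. The automaton moves right and enters the state of that name.

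2. *The name is $U_{i,k}\ne U_{1,1}$.* This step starts at height $i-1$. Since $2r+i+1=2(r+1)+(i-1)$, the scanned record at height $i-1$ lies on diagonal $r+1$. Its $a$-component is $\rho_{i-1}(u_{r+1})$. This determines $\operatorname{prev}_{u_{r+1}}(U_{i,k})$, a step that ends at height $i-1$. The automaton moves left and enters the state of that name.

3. *The name is $U_{1,1}$.* The test has succeeded, and the head is at position $2(r+1)$. If the mode at height $0$ is $\mathsf{last}$, the automaton enters its only accepting state and moves right until it reaches $\dashv$. Otherwise it moves right in state $(1,m_1)$, which starts test $r+1$ at the name $D_{1,m_1}$.

After the format check, the automaton goes to position $0$ in state $(1,1)$, so that rule 3 starts test $0$. Rules 1 and 2 implement exactly the map $g$ of Section 3. Hence a string that passes the format check is accepted if and only if all its tests succeed.

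**Every accepted string is long.** By Lemma 4, an accepted string satisfies $u_{r+1}\ge v_r$ for all $r<T$. By (3), the rank of $u_r$ in $W$ therefore falls by at most one from each diagonal to the next. It goes from $|W|-1$ to $0$. So $T\ge|W|-1$, and the string has length at least $|W|$.

**Some string is accepted.** Start with a $\mathsf{first}$ diagonal, and take $u_{r+1}=v_r$ throughout. Decrement on every $(H+1)$-th diagonal, using a mode supplied by Lemma 8, and copy on the others. Once $w_{\min}$ is reached, add a $\mathsf{last}$ diagonal and end the string where that diagonal ends. Make all remaining records blank, and store the correct preceding headers, using the all-blank odd header at position $0$.

No position meets two decrementing diagonals, so every letter belongs to the alphabet. The format check passes, and every test succeeds by Lemma 4. ∎

**Proof of Theorem 1.** Apply Proposition 9 and Lemma 6 with $N=n-\lceil Cn^{1/3}\log^{2/3}n\rceil$, for a large enough constant $C$. This gives the lower bound for 2DFAs, and hence for 2NFAs. Proposition 3 gives the upper bound for both. ∎

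## 6. Two letters

**Proposition 10.** For every large $n$, there is a direction-determinate 2DFA over $\{0,1\}$ with at most $n$ states whose shortest accepted string has length at least $2^{n-O(\sqrt{n\log n})}$.

*Proof.* Fix parameters $k\ge2$ and $M\ge1$. We first work over an alphabet $\Gamma$ of constant size.

**Digits.** Let $V$ be the set of words $UzD$ in which $z$ has $k-1$ letters of each kind. Naming the $j$-th $U$ by $U_j$ and the $j$-th $D$ by $D_j$ makes $V$ a named family. Its size is
$$q=\binom{2k-2}{k-1}\ge\frac{4^k}{8k}.$$
Identify its words, in lexicographic order, with the digits $0,\dots,q-1$.

For words $UzD$ and $Uz'D$ already known to lie in $V$, the following facts can be checked with constant memory while reading them in parallel:

- $UzD$ is the digit $0$ exactly when $z\in D^*U^*$;
- $UzD$ is the digit $q-1$ exactly when $z\in U^*D^*$;
- $Uz'D$ immediately precedes $UzD$ exactly when $z\in pUD^*U^*$ and $z'\in pDU^*D^*$ for some word $p$.

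**The format.** Let $\Gamma$ consist of two separators, $\#$ and $\#'$, and the data symbols $\{D,U\}^4$. A *slot* is a separator followed by $k$ data symbols. It spells two digits $a,b\in V$, with two letters of each in every data symbol.

A *block* consists of $M$ slots and has length $L=(k+1)M$. Its $a$-digits and $b$-digits encode two numbers in base $q$, least significant digit first. Write $u_r$ and $v_r$ for these numbers in block $r$.

A well-formed string consists of blocks $0,\dots,T$. The last block uses the separator $\#'$, and the others use $\#$. We require
$$u_0=q^M-1,\qquad v_r=u_r-1\ \ (r<T),\qquad u_T=0.$$

A constant number of sweeps, each with $O(k)$ states, check the slot lengths and membership in $V$. One more sweep, with $O(M)$ states, counts separators modulo $M$ and checks the rest. For a decrement, it checks that some initial digits change from $0$ to $q-1$, the next digit falls by one, and the remaining digits are unchanged.

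**The comparisons.** For each slot outside the last block, the automaton runs $\operatorname{Test}(x,y)$. Here $x$ is the $b$-digit of that slot, and $y$ is the $a$-digit of the slot $L$ cells to its right. Names $D_j$ are processed in the left slot, and names $U_j$ in the right slot.

To compute the previous name, the automaton scans right from the separator, counting down to the named occurrence. It then takes the preceding letter and scans back to the separator, counting occurrences of that letter. This needs $O(k)$ states.

To travel between the two slots, it uses two chains of at most $L$ *jump states* each. One chain moves exactly $L$ cells right, and the other exactly $L$ cells left. Each ignores the input and ends in a fixed ordinary state.

To carry an index $j\in\{1,\dots,k\}$ across, the automaton walks to the $j$-th data symbol, jumps, and recovers $j$ by counting back to the separator. So the jump states need not remember $j$.

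When the name $U_1$ is reached in the right slot, the automaton jumps left from the separator itself. Landing on a separator signals success, and the automaton proceeds to the next slot. If that slot begins with $\#'$, it accepts.

By Lemma 4, each digit of $u_{r+1}$ in an accepted string is at least the corresponding digit of $v_r$. Hence $u_{r+1}\ge u_r-1$, and there are at least $q^M$ blocks. The exact countdown, with $u_{r+1}=v_r$, is accepted.

**Binary encoding.** Encode the $j$-th symbol of $\Gamma$ by $10^j$. An initial sweep with $O(1)$ states checks that the input is a sequence of codewords. Represent a head position on a symbol by the position of its $1$.

Each ordinary state is replaced by $O(1)$ states, which read the codeword and move to the appropriate neighbouring codeword or end-marker. Each jump state remains a single state. On $0$ it keeps moving without changing state, and on $1$ it advances along its chain.

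Every jump state is entered in only one direction. Duplicating the other states makes the automaton direction-determinate. It has at most $2L+O(k+M)=2kM+O(k+M)$ states, and its shortest accepted string has length at least
$$q^M\ge2^{\,2kM-M\log(8k)}.$$

Take $k=\lceil\sqrt{n\log n}\,\rceil$, and take $M$ as large as this bound on the number of states allows. Then $2kM=n-O(\sqrt{n\log n})$ and $M\log(8k)=O(\sqrt{n\log n})$. ∎

## 7. Every alphabet size

**Lemma 11.** Let $\mathcal A$ be a 2DFA with $n_1$ states and $s_1$ letters. Let $\mathcal B$ be a direction-determinate binary 2DFA with $n_2$ states. If their shortest accepted strings have lengths $\ell_1$ and $\ell_2$, then
$$f(n_1+n_2+O(1),\,s_1+4)\ge\ell_1\ell_2.$$

*Proof.* Take the two alphabets disjoint, and add two bracket symbols. Consider the strings
$$c_1[z_1]\,c_2[z_2]\cdots c_m[z_m]$$
in which $\mathcal B$ accepts $c_1\cdots c_m$ and $\mathcal A$ accepts every $z_j$. Such strings exist, and all have length at least $\ell_1\ell_2$.

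To recognise them, first check the bracket format. Then run $\mathcal A$ on each $z_j$ in turn, treating the brackets as end-markers. Finally, return to the left end and run $\mathcal B$, skipping all symbols outside its alphabet. Skipping needs no extra states, because the state of $\mathcal B$ determines its direction of travel. ∎

**Proof of Theorem 2.** Put $\lambda=\min\{n,\log s\}$ and $\eta=\sqrt{n\log n}$, and let $n$ be large. Proposition 3 gives $\log f(n,s)\le n+\lambda$.

If $\lambda\le2\eta$, the lower bound follows from Proposition 10.

Otherwise, take $\mathcal A$ from Proposition 9 with $N=\lfloor\lambda-\eta\rfloor$. Here $\eta-1\le N\le n$, so $N$ is large and $\Delta=o(\eta)$, uniformly in $s$. Thus $\mathcal A$ has $n_1\le\lambda-\eta/2$ states and at most $2^{\lambda-\eta/2}\le s-4$ letters. By Lemma 6, $\log\ell_1\ge2\lambda-O(\eta)$.

Take $\mathcal B$ from Proposition 10, using the remaining $n-n_1-O(1)\ge\eta/2-O(1)$ states. Then $\log\ell_2\ge n-\lambda-O(\eta)$. Lemma 11 now gives
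$$\log f(n,s)\ge n+\lambda-O(\eta).\qquad∎$$

Theorems 1 and 2 determine the exponential growth rates. They leave open the exact subexponential factors, and the growth rate for 2NFAs over a fixed alphabet, which lies between $2$ and $4$ by Propositions 3 and 10.
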